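\documentclass[11pt,twoside,reqno,centertags]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\entropy}{\mathcal E_\psi}
\newcommand{\production}{D\mathcal E_\psi}
\newcommand{\Dab}{D_{\alpha\beta}\mathcal E_\psi}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\title[Unbalanced convex Sobolev inequalities]{A short proof of the unbalanced convex Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
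We give a short proof of the convex Sobolev inequalities of Kondratyev and Vorotnikov, which bound relative entropies by their productions along Hellinger-Kantorovich gradient flows. Two pointwise estimates bound the entropy and the mass by the production, each up to the measure of a level set. The product of these two measures is again bounded by the production. The argument uses neither uniform integrability nor approximation by smooth densities, and it gives an explicit constant that depends on the density only through its mass.
\end{abstract}

\maketitle

\textbf{MSC [2020] 26D10, 35K57, 35B40, 49Q22}

\section{Introduction}

The Hellinger-Kantorovich distance of unbalanced optimal transport \cite{KMV16,CPSV18,LMS18} compares measures of different masses, and its gradient flows combine drift, diffusion and reaction. Kondratyev and Vorotnikov \cite{KV20} found a family of functional inequalities which force such flows to converge exponentially, with no geodesic convexity assumed. This note reproves those inequalities by a simpler argument.

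We work in the setting of \cite{KV20}. The flows solve
\begin{align}
\partial_t\rho&=-\Div(\rho\nabla f)+f\rho &&\text{in }\Omega\times(0,\infty),\label{eq:p1}\\
\rho\,\partial_\nu f&=0 &&\text{on }\partial\Omega\times(0,\infty),\label{eq:p2}\\
\rho(\cdot,0)&=\rho^0\ge0 &&\text{in }\Omega,\label{eq:p3}
\end{align}
where
\[
f=-g(r),\qquad r=\rho/\rho_\infty .
\]
The equilibrium $\rho_\infty$ is a smooth, strictly positive probability density on $\overline\Omega$, and we write $d\mu=\rho_\infty\,dx$. The set $\Omega\subset\R^d$ is bounded, open and connected, and it satisfies the relative isoperimetric inequality
\begin{equation}\label{eq:iso}
P(A;\Omega)\ge C_\Omega\min\big(|A|,|\Omega\setminus A|\big)^{\frac{d-1}d}
\qquad(A\subset\Omega,\ 0<|A|<|\Omega|).
\end{equation}
Here $P(A;\Omega)\in[0,\infty]$ is the total variation of $\nabla 1_A$ in $\Omega$. The proofs apply unchanged to the torus $\mathbb T^d$.

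The nonlinearity $g$ and the entropy density $\psi$ are subject to
\begin{gather}
g\in C^1(0,\infty),\qquad g(1)=0,\qquad g'>0,\label{eq:g}\\
\psi\in C[0,\infty)\cap C^2(0,\infty),\qquad \psi\ge\psi(1)=0,\qquad \psi''(s)>0\quad(s>0,\ s\ne1).\label{eq:psi}
\end{gather}
These conditions are part of the hypotheses of \cite{KV20}. They imply that $g$ and $\psi'$ are strictly increasing and vanish at $1$. Hence the function
\[
R(s):=s\,g(s)\psi'(s)\quad(s>0),\qquad R(0):=0,
\]
is nonnegative. The relative entropy and its production along \eqref{eq:p1}--\eqref{eq:p3} are, for smooth positive $\rho$,
\begin{gather}
\entropy(\rho)=\int_\Omega\psi(r)\,d\mu,\\
\production(\rho)=\int_\Omega R(r)\,d\mu+\int_\Omega rg'(r)\psi''(r)|\nabla r|^2\,d\mu.\label{eq:prod}
\end{gather}
The main theorem of \cite{KV20} states that
\begin{equation}\label{eq:target}
\entropy(\rho)\le C_U\,\production(\rho)\qquad(\rho\in U)
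\end{equation}
whenever the mass is bounded away from zero and the entropy is bounded on $U$. It comes in two forms. Theorem~3.5 there covers densities with the regularity of weak solutions. Theorem~4.1 covers smooth densities and uses the gradient only on a set $[\alpha<r<\beta]$.

Our Theorems \ref{th:eep} and \ref{th:ineq} contain both forms, with $C_U$ replaced by $C(1+\|\rho\|_{L^1}^{-1})$ and without the entropy bound. Theorem~\ref{th:decay} recovers the exponential decay of solutions.

\section{Background and discussion}

The classical convex Sobolev inequalities \cite{BE85,AMTU01} concern probability densities and involve only a gradient term. When the mass is free, both terms of \eqref{eq:prod} are needed, as observed in \cite{KV20}. The gradient term vanishes for $\rho=2\rho_\infty$, and the reaction term vanishes for $\rho=\rho_\infty1_A$. Both vanish for $\rho=0$, so the constant in \eqref{eq:target} has to depend on the mass.

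For the logistic nonlinearity and the quadratic entropy, an inequality of this kind was derived in \cite{KMV16} from a generalized Beckner inequality of \cite{CJS16}. The driving entropy of a general nonlinearity $f(x,\rho)$, which corresponds here to $\psi'=g$, was treated in \cite{KV17}. The proof there goes by contradiction, through a more general inequality, and already needs no entropy bound. The spherical flows are studied in \cite{KV19}. For the Boltzmann entropy, Mielke and Zhu \cite{MZ25} obtain exponential decay from the log-Sobolev inequality by separating the shape of a density from its mass.

The closest argument to ours is that of \cite{KV20}. The reaction term controls the entropy outside a set $[r\le\alpha]$, so the task is to estimate the measure of this set. In \cite{KV20}, the entropy bound and the de la Vall\'ee Poussin theorem make $U$ uniformly integrable. This produces a level $\beta$, depending on $U$, such that $[r\ge\beta]$ has measure bounded from below. An isoperimetric estimate between the two levels then settles the smooth case. The nonsmooth case requires a further approximation argument and a reverse Fatou lemma for products.

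We do not bound the measure of $[r\ge\beta]$ from below at all. Take any $0<\alpha<\beta<1$, and let $a$ and $b$ be the $\mu$-measures of $[r\le\alpha]$ and $[r\ge\beta]$. The proof consists of the three estimates
\begin{equation}\label{eq:three}
\entropy\lesssim\production+a,\qquad
\|\rho\|_{L^1}\lesssim\production+b,\qquad
ab\lesssim\production .
\end{equation}
Multiplying the second by $a\le1$ and using the third gives $a\|\rho\|_{L^1}\lesssim\production$, and the first then finishes the proof. Moreover, we differentiate only the truncation of $r$ at the levels $\alpha$ and $\beta$. This is a Sobolev function for smooth densities and weak solutions alike, so nothing has to be approximated.

The first estimate in \eqref{eq:three} comes from \cite{KV17,KV20}, as does the use of the coarea formula together with \eqref{eq:iso}. The third is a variant of De Giorgi's isoperimetric lemma \cite{DG57}, and we prove it with the pointwise Modica-Mortola trick, cf.\ \cite{Mod87}. What we add is the second estimate and the multiplication, which replace uniform integrability, and the treatment of nonsmooth densities by truncation. All three estimates are proved in Section~\ref{sec:ineq}. The only results quoted in the proofs are the coarea formula and the basic calculus of Sobolev functions.

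\section{Main results}

In this section we also assume, as \cite{KV20} does, that $sg'(s)$ is integrable near $0$. The regularity of weak solutions is expressed through the increasing function
\[
G(s)=\int_0^s\xi g'(\xi)\,d\xi .
\]

\begin{definition}[cf.\ {\cite[Definition 3.3]{KV20}}]
For $\rho\in L^1_+(\Omega)$ with $G(r)\in H^1(\Omega)$, the \emph{entropy production} is
\begin{equation}\label{eq:weakprod}
\production(\rho)=\int_\Omega R(r)\,d\mu+\int_{[r>0]}\frac{\psi''(r)}{rg'(r)}\,|\nabla G(r)|^2\,d\mu\in[0,\infty].
\end{equation}
\end{definition}

\begin{theorem}[Entropy-entropy production inequality]\label{th:eep}
There is a constant $C_*=C_*(\Omega,\rho_\infty,g,\psi)$ such that every nonzero $\rho\in L^1_+(\Omega)$ with $G(r)\in H^1(\Omega)$ satisfies
\begin{equation}\label{eq:eep}
\entropy(\rho)\le C_*\Big(1+\frac1{\|\rho\|_{L^1(\Omega)}}\Big)\production(\rho).
\end{equation}
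In particular, \eqref{eq:target} holds on any set $U$ of such densities with $\inf_{\rho\in U}\|\rho\|_{L^1(\Omega)}>0$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{th:ineq} below with $\alpha=1/3$ and $\beta=2/3$. The truncation $u=\min(\max(r,\alpha),\beta)$ equals $F(G(r))$, where
\[
F(y)=G^{-1}\big(\min(\max(y,G(\alpha)),G(\beta))\big).
\]
Since $G'(s)=sg'(s)$ is continuous and positive on $[\alpha,\beta]$, the function $F$ is Lipschitz and piecewise $C^1$. The chain rule for such functions \cite[Theorem~7.8]{GT} shows that $u\in H^1(\Omega)$ and that $\nabla u=\nabla G(r)/(rg'(r))$ a.e.\ on $[\alpha<r<\beta]$. Comparing \eqref{eq:dab} with \eqref{eq:weakprod}, we get $\Dab(\rho)\le\production(\rho)$. Thus \eqref{eq:eep} follows from \eqref{eq:ineq}.
\end{proof}

We turn to the long-time behaviour. The equation enters only through the following properties of a bounded function $\rho\ge0$ on $\Omega\times(0,\infty)$ with $G(r)\in L^2(0,T;H^1(\Omega))$ for all $T>0$:
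\begin{gather}
\partial_t\entropy(\rho(t))\le-\production(\rho(t))\quad\text{in the sense of distributions on }(0,\infty),\label{eq:s1}\\
\esssup_{t>0}\entropy(\rho(t))\le\entropy(\rho^0),\label{eq:s2}\\
\|\rho(t)\|_{L^1(\Omega)}\ge m:=\|\min(\rho^0,\rho_\infty)\|_{L^1(\Omega)}\quad\text{for a.a.\ }t>0.\label{eq:s3}
\end{gather}
Weak solutions of \eqref{eq:p1}--\eqref{eq:p3} with these properties are constructed in \cite[Theorem~3.6\,(1)--(3)]{KV20}, under the hypotheses of that paper, by the scheme of \cite{KV17}. The construction is independent of \eqref{eq:target}, and we do not reprove it. The next statement gives the remaining parts (4) and (5) of that theorem, with a rate that depends on $\rho^0$ only through $m$.

\begin{theorem}[Asymptotics of weak solutions]\label{th:decay}
Let $\rho^0\in L^\infty_+(\Omega)$ be nonzero, and let $\rho$ be as above and satisfy \eqref{eq:s1}--\eqref{eq:s3}. Then, with $\gamma=m/(2C_*)$,
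\begin{equation}\label{eq:decay}
\entropy(\rho(t))\le e^{-\gamma t}\entropy(\rho^0)\quad\text{for a.a.\ }t>0.
\end{equation}
In the case $\psi(s)=|s-1|^p$, $2\le p<\infty$, it follows that for a.a.\ $t>0$
\begin{equation}\label{eq:lp}
\|\rho(t)-\rho_\infty\|_{L^p(\Omega)}\le
\Big(\frac{\sup\rho_\infty}{\inf\rho_\infty}\Big)^{\frac{p-1}p}e^{-\gamma t/p}\,\|\rho^0-\rho_\infty\|_{L^p(\Omega)}.
\end{equation}
\end{theorem}

\begin{proof}
Since $0<m\le1$, inequalities \eqref{eq:eep} and \eqref{eq:s3} give $\production(\rho(t))\ge\gamma\entropy(\rho(t))$ for a.a.\ $t$. By \eqref{eq:s1}, the function $e^{\gamma t}\entropy(\rho(t))$ has a nonpositive distributional derivative, so it is nonincreasing off a null set. For a.a.\ $0<\tau<t$, therefore, \eqref{eq:s2} yields
\[
e^{\gamma t}\entropy(\rho(t))\le e^{\gamma\tau}\entropy(\rho(\tau))\le e^{\gamma\tau}\entropy(\rho^0).
\]
Letting $\tau\to0$ proves \eqref{eq:decay}. If $\psi(s)=|s-1|^p$, then $\|\rho-\rho_\infty\|_{L^p}^p=\int_\Omega\psi(r)\rho_\infty^{p-1}\,d\mu$ lies between $(\inf\rho_\infty)^{p-1}\entropy(\rho)$ and $(\sup\rho_\infty)^{p-1}\entropy(\rho)$. This gives \eqref{eq:lp}.
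\end{proof}

\section{Inequality}\label{sec:ineq}

Only \eqref{eq:iso}, \eqref{eq:g} and \eqref{eq:psi} are assumed in this section. Fix $0<\alpha<\beta<1$. We call $\rho\in L^1_+(\Omega)$ \emph{admissible} if the truncation
\[
u=\min(\max(r,\alpha),\beta)
\]
belongs to $W^{1,1}_{\mathrm{loc}}(\Omega)$, and then we set
\begin{equation}\label{eq:dab}
\Dab(\rho)=\int_\Omega R(r)\,d\mu+\int_{[\alpha<r<\beta]}rg'(r)\psi''(r)|\nabla u|^2\,d\mu .
\end{equation}
If $\rho\in L^1_+(\Omega)$ is smooth, then $u$ is locally Lipschitz and $\nabla u=\nabla r$ on $[\alpha<r<\beta]$. So the following theorem includes \cite[Theorem~4.1]{KV20}.

\begin{theorem}\label{th:ineq}
There is a constant $C=C(\Omega,\rho_\infty,g,\psi,\alpha,\beta)$ such that every nonzero admissible $\rho$ satisfies
\begin{equation}\label{eq:ineq}
\entropy(\rho)\le C\Big(1+\frac1{\|\rho\|_{L^1(\Omega)}}\Big)\Dab(\rho).
\end{equation}
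\end{theorem}

We need one geometric lemma and one pointwise lemma. The first uses the coarea formula \cite[Theorem~3.40]{AFP}:
\begin{equation}\label{eq:coarea}
\int_\Omega|\nabla v|\,dx=\int_{-\infty}^{\infty}P([v>t];\Omega)\,dt\qquad(v\in W^{1,1}(\Omega)).
\end{equation}

\begin{lemma}\label{lem:product}
There is a constant $K_0$ such that, for every admissible $\rho$, the numbers $a=\mu([r\le\alpha])$ and $b=\mu([r\ge\beta])$ satisfy
\[
ab\le K_0\,\Dab(\rho).
\]
\end{lemma}

\begin{proof}
We may assume that $ab>0$ and $\Dab(\rho)<\infty$. On $[\alpha<r<\beta]$, the inequality $x+y\ge2\sqrt{xy}$ gives
\[
R(r)+rg'(r)\psi''(r)|\nabla u|^2\ge\lambda|\nabla u|,\qquad
\lambda:=2\min_{\alpha\le s\le\beta}\sqrt{R(s)\,sg'(s)\psi''(s)}>0.
\]
Elsewhere $u$ equals $\alpha$ or $\beta$, so $\nabla u=0$ a.e.\ there \cite[Lemma~7.7]{GT}. Hence
\begin{equation}\label{eq:tv}
\lambda\inf\rho_\infty\int_\Omega|\nabla u|\,dx\le\Dab(\rho),
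\end{equation}
and in particular $u\in W^{1,1}(\Omega)$. For $\alpha<t<\beta$, the set $A=[u>t]$ contains $[r\ge\beta]$, and its complement contains $[r\le\alpha]$. Since $a,b\le1$, inequality \eqref{eq:iso} gives
\[
ab\le\min(a,b)\le\sup\rho_\infty\cdot\min\big(|A|,|\Omega\setminus A|\big)\le K\,P(A;\Omega),
\qquad K:=\frac{|\Omega|^{1/d}\sup\rho_\infty}{C_\Omega}.
\]
Integrate over $t\in(\alpha,\beta)$ and use \eqref{eq:coarea} and \eqref{eq:tv}. This proves the claim with $K_0=K/\big((\beta-\alpha)\lambda\inf\rho_\infty\big)$.
\end{proof}

\begin{lemma}\label{lem:pointwise}
There are constants $K_1$ and $K_2$ such that, for all $s\ge0$,
\begin{align}
\psi(s)&\le K_1R(s)+\psi(0)\,1_{[0,\alpha]}(s),\label{eq:pw1}\\
s&\le K_2R(s)+2\cdot1_{[\beta,\infty)}(s).\label{eq:pw2}
\end{align}
\end{lemma}

\begin{proof}
For $s\le\alpha$ we have $\psi(s)\le\psi(0)$. For $s>\alpha$, convexity gives
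\[
\psi(s)\le(s-1)\psi'(s)=\frac{s-1}{sg(s)}\,R(s).
\]
The fraction is continuous on $[\alpha,\infty)$ once it is given the value $1/g'(1)$ at $s=1$, and it is at most $1/g(2)$ for $s\ge2$. So \eqref{eq:pw1} holds with $K_1$ equal to its supremum.

The product $g\psi'$ is positive and decreasing on $(0,1)$, and positive and increasing on $(1,\infty)$. Hence $s\le K_2R(s)$ for $s\notin(\beta,2)$, where
\[
K_2^{-1}=\min\big(g(\beta)\psi'(\beta),\,g(2)\psi'(2)\big).
\]
For $s\in(\beta,2)$, inequality \eqref{eq:pw2} is obvious.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ineq}]
Write $D=\Dab(\rho)$ and $M=\|\rho\|_{L^1(\Omega)}=\int_\Omega r\,d\mu$. Put $s=r(x)$ in Lemma~\ref{lem:pointwise} and integrate with respect to $\mu$:
\[
\entropy(\rho)\le K_1D+\psi(0)\,a,\qquad M\le K_2D+2b.
\]
Multiply the second inequality by $a\le1$. By Lemma~\ref{lem:product},
\[
aM\le K_2D+2ab\le(K_2+2K_0)D.
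\]
Substituting this bound for $a$ into the first inequality, we obtain
\[
\entropy(\rho)\le\Big(K_1+\frac{\psi(0)(K_2+2K_0)}{M}\Big)D.\qedhere
\]
\end{proof}

\begin{remark}
The order $1/M$ in \eqref{eq:ineq} cannot be improved as $M\to0$, whatever $g$ and $\psi$ are. For $0<M<\alpha$, take $r=\alpha1_A$ with $\mu(A)=M/\alpha$. Then $u\equiv\alpha$ and $\Dab(\rho)=Mg(\alpha)\psi'(\alpha)$, while $\entropy(\rho)\ge\psi(\alpha)>0$.
\end{remark}

\begin{remark}
The geometry of $\Omega$ is used only in Lemma~\ref{lem:product}, and a Poincar\'e inequality can replace \eqref{eq:iso}. Suppose that $\operatorname{Var}_\mu(v)\le C_P\int|\nabla v|^2\,d\mu$ for all bounded locally Lipschitz $v$. Then, for locally Lipschitz $r$,
\[
(\beta-\alpha)^2ab\le\frac12\iint\big(u(x)-u(y)\big)^2\,d\mu(x)\,d\mu(y)
\le\frac{C_P\,\Dab(\rho)}{\min_{\alpha\le s\le\beta}sg'(s)\psi''(s)}.
\]
Thus \eqref{eq:ineq} holds for such $r$ whenever the probability measure $\mu=\rho_\infty\,dx$ has a spectral gap, even if $\Omega=\R^d$.
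\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AMTU01} A.~Arnold, P.~Markowich, G.~Toscani, A.~Unterreiter, On convex Sobolev inequalities and the rate of convergence to equilibrium for Fokker-Planck type equations, \emph{Comm. Partial Differential Equations} 26 (2001), 43--100.

\bibitem{BE85} D.~Bakry, M.~\'Emery, Diffusions hypercontractives, in \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{CJS16} C.~Chainais-Hillairet, A.~J\"ungel, S.~Schuchnigg, Entropy-dissipative discretization of nonlinear diffusion equations and discrete Beckner inequalities, \emph{ESAIM Math. Model. Numer. Anal.} 50 (2016), 135--162.

\bibitem{CPSV18} L.~Chizat, G.~Peyr\'e, B.~Schmitzer, F.-X.~Vialard, An interpolating distance between optimal transport and Fisher-Rao metrics, \emph{Found. Comput. Math.} 18 (2018), 1--44.

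\bibitem{DG57} E.~De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, \emph{Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat.} (3) 3 (1957), 25--43.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KMV16} S.~Kondratyev, L.~Monsaingeon, D.~Vorotnikov, A new optimal transport distance on the space of finite Radon measures, \emph{Adv. Differential Equations} 21 (2016), 1117--1164.

\bibitem{KV19} S.~Kondratyev, D.~Vorotnikov, Spherical Hellinger-Kantorovich gradient flows, \emph{SIAM J. Math. Anal.} 51 (2019), 2053--2084.

\bibitem{KV17} S.~Kondratyev, D.~Vorotnikov, Nonlinear Fokker-Planck equations with reaction as gradient flows of the free energy, \emph{J. Funct. Anal.} 278 (2020), 108310; arXiv:1706.08957.

\bibitem{KV20} S.~Kondratyev, D.~Vorotnikov, Convex Sobolev inequalities related to unbalanced optimal transport, \emph{J. Differential Equations} 268 (2020), 3705--3724. Statement numbers refer to arXiv:1904.04112.

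\bibitem{LMS18} M.~Liero, A.~Mielke, G.~Savar\'e, Optimal entropy-transport problems and a new Hellinger-Kantorovich distance between positive measures, \emph{Invent. Math.} 211 (2018), 969--1117.

\bibitem{MZ25} A.~Mielke, J.-J.~Zhu, Hellinger-Kantorovich gradient flows: global exponential decay of entropy functionals, arXiv:2501.17049 (2025).

\bibitem{Mod87} L.~Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\end{thebibliography}

\end{document}
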